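\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\widehat{h}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fal}{\operatorname{Fal}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of uniform boundedness]{A short proof of uniform boundedness of small points over function fields}
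\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Looper and Yap proved the uniform boundedness of torsion and the Lang--Silverman conjecture for abelian varieties with trivial trace over function fields of characteristic $0$, with constants depending only on the dimension and the gonality. We give a short proof of both theorems. After Weil restriction to the projective line, a single lattice estimate, derived from the action of inertia on a theta group, handles all types of bad reduction at once. No separate argument is needed for everywhere good reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By theorems of Mazur \cite{Maz77} and Merel \cite{Mer96}, the torsion of an elliptic curve over a number field is bounded in terms of the degree of the field. For non-isotrivial elliptic curves over the function field of a complex curve, Levin \cite{Lev68} bounded the torsion in terms of the genus. Abramovich \cite{Abr96} and Nguyen--Saito \cite{NS96} replaced the genus by the gonality. Bakker and Tsimerman \cite{BT18} treated abelian varieties with real multiplication, and Looper and Yap \cite{LY26} recently settled the general case.

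In the next two statements, $k$ is any field of characteristic $0$, $B$ is a smooth projective geometrically integral curve over $k$ of gonality $\gon(B)$, and $K=k(B)$.

\begin{theorem}[{\cite[Theorem 1.1]{LY26}}]\label{thm:torsion}
If $A/K$ is an abelian variety of dimension $g\ge1$ with $\Tr_{K/k}(A)=0$, then the order of every torsion point of $A(K)$ is bounded by a constant depending only on $g$ and $\gon(B)$.
\end{theorem}

The companion question for points of infinite order was raised by Lang \cite{Lan78} for elliptic curves and by Silverman \cite{Sil84} in general. Over function fields, Hindry and Silverman \cite{HS88} answered it in dimension one. We normalize heights over $K$ so that a morphism $B\to\PP^n$ has height equal to its degree, and write $\h_L$ for the N\'eron--Tate height. If $A$ is semistable over a finite extension $K'$, and $\omega$ is the line bundle of invariant $g$-forms on its N\'eron model there, the stable Faltings height is $h_{\Fal}(A)=\deg\omega/[K':K]$.

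\begin{theorem}[{\cite[Theorem 1.2]{LY26}}]\label{thm:LS}
Let $A/K$ be an abelian variety of dimension $g\ge1$ with $\Tr_{K/k}(A)=0$, and let $L$ be a symmetric ample line bundle on $A$. Every $x\in A(K)$ that generates a Zariski dense subgroup satisfies
\[
\h_L(x)\ge c\max\{h_{\Fal}(A),1\},
\]
where $c>0$ depends only on $g$ and $\gon(B)$.
\end{theorem}

The purpose of this paper is to give a short proof of these two theorems. We use the classical theory of abelian varieties and theta functions and, as the earlier proofs do, the following inequality of Faltings \cite{Fal83} and Deligne \cite[Lemme 3.2]{Del87}.

\begin{theorem}[Arakelov inequality]\label{thm:arakelov}
A semistable abelian variety $A$ of dimension $g$ over $\C(B)$ with good reduction outside a finite set $S$ of places satisfies
\[
h_{\Fal}(A)\le\frac g2\max\{0,\,2g(B)-2+|S|\}.
\]
\end{theorem}

\subsection{Proof Strategy}
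Put $K_0=\C(t)$. For an abelian variety $A/K_0$, let $S(A)\subset\PP^1(\C)$ be the set of all its places of bad reduction, whether semistable or not. Weil restriction and Zarhin's trick reduce both theorems to the following statement, which has no hypothesis on the trace or on the type of reduction.

\begin{theorem}\label{thm:line}
For all $g,d\ge1$ there are $N\ge1$ and $c>0$ with the following property. Let $A/K_0$ be an abelian variety of dimension $g$, let $L$ be a symmetric ample line bundle with $h^0(A,L)=d$, and let $x\in A(K_0)$. Then there are an abelian subvariety $Y\subseteq A$ over $K_0$ and an integer $1\le m\le N$ such that
\[
mx\in Y(K_0)\qquad\text{and}\qquad \h_L(x)\ge c\,|S(Y)|.
\]
\end{theorem}

Over $K_0$, only constant abelian varieties have everywhere good reduction. So when the trace vanishes, $S(Y)$ is empty only for $Y=0$. This is why we pass to the projective line at the outset.

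To prove Theorem \ref{thm:line} we apply the product formula to $\det(s_i(x_j))$, where $s_1,\dots,s_r$ is a basis of $H^0(A,L^n)$ and the $x_j$ are small points. Write $S=S(A)$. Theta constants and Theorem \ref{thm:arakelov} give a basis whose members have height $O(|S|)$, independently of $n$. They also show that, after multiplication by a bounded integer, the $x_j$ lie on the identity component of the N\'eron model at half of the places of $S$ (Section \ref{sec:theta}).

The main point is that at each of these places the determinant is smaller than the trivial bound by a factor $e^{-\delta nr}$ (Section \ref{sec:local}). The reason is that some torsion point of bounded order is ramified there. Translation by it preserves the supremum norm, but it cannot preserve the lattice of sections that are integral on the identity component.

For a large but bounded $n$ the determinant must therefore vanish, so the small points lie on a divisor of bounded degree. A zero estimate and induction on the dimension finish the proof (Section \ref{sec:line}).

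\subsection{Relation to Earlier Work}
Looper and Yap \cite{LY26} use three separate arguments. Places of stably bad reduction are treated by degeneration along ultrafilters and non-archimedean equidistribution. Places of bad but potentially good reduction are treated through Edixhoven's results \cite{Edi92}, and everywhere good reduction through Hilbert schemes. Gao and Gu \cite{GG26} gave a second proof, using bump functions on Berkovich skeleta, the arithmetic Hilbert--Samuel theorem, a multiplicity estimate and slope inequalities. It has the same three cases. Gu \cite{Gu26} and Huang \cite{Hua26} found further proofs of the torsion bound in the third case. Gu's also moves the problem to $\PP^1$, by a Lefschetz pencil. None of these tools is needed here. In exchange our constants, although computable, are far worse than the explicit ones of \cite{GG26,Gu26,Hua26}.

Several ingredients are borrowed. The overall strategy is that of \cite{HS88}. The determinant is essentially Looper's Arakelov--Green function \cite{Loo24}. Its use for this problem, followed by a zero estimate, Zarhin's trick and Weil restriction, is due to \cite{LY26}, where the powers of one section are also used to amplify a local gain at places of potentially good reduction. Controlling $H^0(A,L^n)$ globally through the theta group goes back to Moret-Bailly \cite{MB85} and Bost \cite{Bos96}, and Proposition \ref{prop:theta}(i) is a weak form of Moret-Bailly's key formula. Bounds for component groups like Proposition \ref{prop:theta}(ii) appear in \cite{HP16} and \cite{GG26}. Lemma \ref{lem:zero} is a simple case of the zero estimates of Masser--W\"ustholz \cite{MW81} and Philippon \cite{Phi86}. We include proofs of these three statements. What is new, as far as we know, is the local argument of Section \ref{sec:local}, and the observation that restricting to $\PP^1$ first removes the third case altogether.

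\section{Background}\label{sec:background}
This section fixes notation and collects standard facts. Line bundles on abelian varieties are rigidified at the origin. The letter $F$ denotes a field $\C((\varpi))$, with valuation ring $R$, whose absolute value is extended to an algebraic closure $\ovl F$.

\subsection{Faltings Heights}
Over $K=\C(B)$ the stable Faltings height is nonnegative and additive in products. It is multiplied by $[K':K]$ when the ground field is replaced by a finite extension $K'$. It is invariant under isogeny, because an isogeny has degree invertible on $B$ and so is \'etale on N\'eron models.

Let $A/K_0$ have dimension $g$. The extension $K=K_0(A[3])=\C(B)$ is unramified outside $S(A)$, and $A_K$ is semistable by Raynaud's criterion \cite[IX, 4.7]{SGA7}. If $S'\subset B$ is the preimage of $S(A)$, the Riemann--Hurwitz formula reads $2g(B)-2+|S'|=[K:K_0](|S(A)|-2)$. Theorem \ref{thm:arakelov} therefore gives
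\begin{equation}\label{eq:arakelov}
h_{\Fal}(A)\le\frac g2\,|S(A)|.
\end{equation}

\subsection{Canonical Metrics}
See \cite[\S9.5]{BG06} for the following. A symmetric line bundle $L$ on an abelian variety $A/F$ has a unique bounded metric $\|\cdot\|$ over $A(\ovl F)$ for which the rigidified isomorphism $[2]^*L\simeq L^4$ is an isometry. These metrics are compatible with tensor products and with pullback by homomorphisms. For a section $s$ we put $\|s\|_{\sup}=\sup_{x\in A(\ovl F)}\|s(x)\|$.

Now let $K/K_0$ be finite. For a place $w$ of $K$ above $v\in\PP^1(\C)$, let $|\cdot|_w$ extend $e^{-\ord_v}$, and put $\nu_w=[K_w:K_{0,v}]/[K:K_0]$. Thus $\sum_{w\mid v}\nu_w=1$. Let $L$ be a symmetric line bundle on $A/K$. For $x\in A(K)$ and a nonzero vector $\xi$ in the fiber of $L$ at $x$, the N\'eron--Tate height relative to $K_0$ is
\begin{equation}\label{eq:height}
\h_L(x)=-\sum_w\nu_w\log\|\xi\|_w.
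\end{equation}
We define the height of a nonzero section $s\in H^0(A,L)$ by
\[
h(s)=\sum_w\nu_w\log\|s\|_{\sup,w}.
\]
Almost all terms vanish. The value is unchanged by enlarging $K$ and by pulling $s$ back along an isogeny.

\subsection{Theta Groups}\label{sec:thetagroups}
Let $L$ be a symmetric ample line bundle on an abelian variety $A$ over an algebraically closed field of characteristic $0$, with polarization $\lambda_L$. Let $T_a$ denote translation by $a$. The theta group $\mathcal G(L)$ consists of the pairs $U=(a,\phi)$ with $\phi:T_a^*L\xrightarrow{\sim}L$. It acts by ring automorphisms on $\bigoplus_n H^0(A,L^n)$, through $Us=\phi^{\otimes n}(T_a^*s)$. The representation $H^0(A,L)$ is irreducible \cite[\S1, Theorem 2]{Mum66}.

The group $\mathcal G(L)$ is a central extension of the finite abelian group $\ker\lambda_L$ by the scalars. Hence every element is a scalar multiple of an element of finite order. Commutators are roots of unity, so the elements of finite order form a subgroup.

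Over $\ovl F$, an element $U=(a,\phi)$ of finite order satisfies
\begin{equation}\label{eq:isometry}
\|Us\|_{\sup}=\|s\|_{\sup}\qquad\text{for all }s\in H^0(A,L^n).
\end{equation}
Indeed, if $Na=0$, then $\phi^{\otimes N^2}$ is a constant multiple of the tautological isometry $T_a^*[N]^*L=[N]^*L$. So $\phi$ multiplies norms by a constant, which is $1$ because $U$ has finite order.

\subsection{N\'eron Models}\label{sec:neron}
Let $\mathcal N/R$ be the identity component of the N\'eron model of $A/F$ \cite{BLR90}, with special fiber $\mathcal N_0$. Put $A(F)^0=\mathcal N(R)$. The component group $\Phi(A/F)=A(F)/A(F)^0$ is finite. The reduction map $A(F)^0\to\mathcal N_0(\C)$ is surjective. Since the residue characteristic is $0$, its kernel is uniquely divisible and its target is divisible. Therefore
\begin{equation}\label{eq:divisible}
A(F)^0\text{ is the largest divisible subgroup of }A(F).
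\end{equation}
In particular $A(F)\simeq A(F)^0\oplus\Phi(A/F)$, so $\Phi(A/F)$ is also the quotient of $A(F)_{\mathrm{tors}}$ by its largest divisible subgroup.

A symmetric line bundle $L$ extends to a rigidified line bundle $\mathcal L$ on the regular scheme $\mathcal N$. The isomorphism $[2]^*L\simeq L^4$ extends too, since $\mathcal N_0$ is irreducible and meets the zero section. Hence on $A(F)^0$ the canonical metric is the one defined by $\mathcal L$: the logarithm of their ratio is a bounded function $\rho$ with $\rho(2x)=4\rho(x)$.

For a finite extension $F'/F$ with valuation ring $R'$ and uniformizer $\varpi'$, and for $s\in H^0(A_{F'},L^n)$, put
\[
\|s\|_0=\sup_{x\in A(F)^0}\|s(x)\|\le\|s\|_{\sup}.
\]
The special fiber of $\mathcal N\otimes_RR'$ is still $\mathcal N_0$, and $A(F)^0$ maps onto $\mathcal N_0(\C)$. So $\|s\|_0=|\varpi'|^{j}$, where $j$ is the order of $s$ along $\mathcal N_0$ as a rational section of $\mathcal L^n$. It follows that $\|\cdot\|_0$ is a norm with values in $|F'|$, that
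\begin{equation}\label{eq:multiplicative}
\|ss'\|_0=\|s\|_0\,\|s'\|_0,
\end{equation}
and that its unit ball is the lattice $H^0(\mathcal N,\mathcal L^n)\otimes_RR'$.

\section{A Determinant Bound at Places of Bad Reduction}\label{sec:local}
In this section $|\varpi|=e^{-1}$, $A/F$ is an abelian variety of dimension $g$, and $L$ is a symmetric ample line bundle. We fix an integer $\ell\ge3$ and assume only that
\[
A[\ell]\not\subseteq A(F).
\]
We first show that the theta group does not preserve the norm $\|\cdot\|_0$.

\begin{lemma}\label{lem:move}
There are $U\in\mathcal G(L^\ell_{\ovl F})$ of finite order and $s\in H^0(A,L^\ell)$ such that $\|s\|_0=1$ and $\log\|Us\|_0\ge\ell^{-2g-1}$.
\end{lemma}

\begin{proof}
Choose $a\in A[\ell]$ and $\gamma\in\Gal(\ovl F/F)$ with $\gamma a\ne a$. There is an isomorphism $T_a^*L^\ell\simeq L^\ell$ over $F(a)$, a field of degree at most $\ell^{2g}$. Dividing it by an $\ell$th root of a scalar, we obtain an element $U$ above $a$ with $U^\ell=1$, defined over a field $F'$ with $[F':F]\le\ell^{2g+1}$.

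Write $U$ as a matrix in an $R$-basis of $H^0(\mathcal N,\mathcal L^\ell)$, and suppose that its entries are integral. Then so are those of $U^{-1}=U^{\ell-1}$. Since $\gamma$ acts trivially on the residue field of $\ovl F$, the matrix $W=\gamma(U)U^{-1}$ reduces to the identity. It has finite order by \S\ref{sec:thetagroups}, say $W^N=1$. The matrix $1+W+\dots+W^{N-1}$ reduces to the nonzero scalar $N$, so it is invertible, and hence $W=1$. But $\gamma(U)$ lies above $\gamma a\ne a$, and $L^\ell$ is very ample, so the matrices $\gamma(U)$ and $U$ are different. This is a contradiction.

Some entry of $U$ therefore has absolute value greater than $1$, and so at least $e^{1/[F':F]}$. Take for $s$ the basis vector corresponding to its column.
\end{proof}

Taking powers of $s$ spreads this discrepancy over a positive proportion of all sections. The determinant below is an element of the tensor product of the fibers of $L^n$ at the points $x_j$.

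\begin{proposition}\label{prop:local}
Let $\delta=(2\ell^2)^{-g-1}$, let $n$ be a positive multiple of $2\ell$, and let $r=h^0(A,L^n)$. For all $s_1,\dots,s_r\in H^0(A_{\ovl F},L^n)$ and $x_1,\dots,x_r\in A(F)^0$,
\[
\|\det(s_i(x_j))\|\le e^{-\delta nr}\prod_{i=1}^r\|s_i\|_{\sup}.
\]
\end{proposition}

\begin{proof}
Since $|\ovl F^\times|$ is dense in $\mathbb R_{>0}$, it suffices by scaling to prove that the left side is at most $e^{-\delta nr}$ whenever all $\|s_i\|_{\sup}\le1$. Take $U$ and $s$ from Lemma \ref{lem:move}, and work over a finite extension $F'$ over which $U$ and the $s_i$ are defined.

For lattices $\Lambda,\Lambda'$ in the same $F'$-vector space, put $[\Lambda:\Lambda']=-\log|\det f|$, where $f$ is a linear map with $f\Lambda=\Lambda'$. This index is additive. When $\Lambda'\subseteq\Lambda$, it is the length of $\Lambda/\Lambda'$ divided by $[F':F]$.

Let $\Lambda$ and $P$ be the unit balls of $\|\cdot\|_0$ in $H^0(A_{F'},L^n)$ and $H^0(A_{F'},L^{n/2})$. Their ranks are $r$ and $2^{-g}r$. By \eqref{eq:isometry}, each $s_i$ lies in $\Lambda'=\Lambda\cap U^{-1}\Lambda$. Expand the $s_i$ in a basis of $\Lambda$. The members of this basis have norm at most $1$ at each $x_j$, so
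\[
-\log\|\det(s_i(x_j))\|\ge[\Lambda:\Lambda'].
\]

Put $m=n/(2\ell)$, and choose $\alpha\in F'$ with $|\alpha|=\|Us\|_0^{-m}$. For $f\in P$ we have $s^mf\in\Lambda$, and \eqref{eq:multiplicative} gives $\|U(s^mf)\|_0=|\alpha|^{-1}\|Uf\|_0$. Thus $s^mf\in\Lambda'$ if and only if $f\in\alpha U^{-1}P$. So multiplication by $s^m$ embeds $P/(P\cap\alpha U^{-1}P)$ in $\Lambda/\Lambda'$. The determinant of $U$ on $H^0(A_{F'},L^{n/2})$ is a root of unity, and therefore
\begin{align*}
[\Lambda:\Lambda']&\ge[P:P\cap\alpha U^{-1}P]\ge[P:\alpha U^{-1}P]\\
&=-\frac r{2^g}\log|\alpha|\ge\frac r{2^g}\cdot\frac n{2\ell}\cdot\ell^{-2g-1}=\delta nr.\qedhere
\end{align*}
\end{proof}

\section{Theta Constants and Component Groups}\label{sec:theta}
To apply Proposition \ref{prop:local} we need a section of small height and a bound for most of the component groups. Both come from the classical theta functions.

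\subsection{The Principally Polarized Case}
Write $Q[y]={}^tyQy$. For $u=(a,b)$ with $a,b\in\{0,\frac12\}^g$, and for $\tau$ in the Siegel upper half space $\mathbb H_g$, let
\[
\theta_u(z,\tau)=\sum_{y\in\Z^g+a}\exp\bigl(\pi i\,\tau[y]+2\pi i\,{}^ty(z+b)\bigr).
\]
We use the following facts; see \cite[Chapters IV and V]{Igu72} and \cite[Chapter II]{Mum83}.

\begin{enumerate}[label=(T\arabic*),ref=(T\arabic*)]
\item\label{T1} On the universal abelian scheme over $\Gamma(8)\backslash\mathbb H_g$, the $4^g$ functions $\theta_u(2z,\tau)$ define algebraic sections $X_u$ of one line bundle. On each fiber this bundle is $\mathcal O(4\Theta)$, with $\Theta$ a symmetric theta divisor.
\item\label{T2} The forms $\vartheta_u=\theta_u(0,\tau)^2\,dz_1\wedge\dots\wedge dz_g$ are invariant under $\Gamma(8)$. The group $\mathrm{Sp}_{2g}(\Z)$ permutes them up to roots of unity.
\item\label{T3} Riemann's relation holds: $\theta_u(z,\tau)^4=2^{-g}\sum_{u'}\pm\theta_{u'}(0,\tau)^3\,\theta_{u'}(2z,\tau)$.
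\item\label{T4} For every $a$ and $\tau$ there is a $b$ with $\theta_{(a,b)}(0,\tau)\ne0$.
\end{enumerate}
For \ref{T4}, split the series according to the class of $y-a$ modulo $2$. If all the $\theta_{(a,b)}(0,\tau)$ vanished, so would each of the $2^g$ subseries. Up to a nonzero factor, these are the values at $z=\tau a$ of the functions $\theta_{(a',0)}(2z,4\tau)$, $a'\in\{0,\frac12\}^g$. But those functions span the base point free system $|2\Theta|$ on $\C^g/(\Z^g+2\tau\Z^g)$.

\begin{proposition}\label{prop:theta}
Let $K=\C(B)$ be a finite extension of $K_0$, and let $A/K$ be a principally polarized abelian variety of dimension $g$ with $A[8]\subseteq A(K)$. Let $\omega$ be the line bundle on $B$ of invariant $g$-forms on its N\'eron model, and let $M=\mathcal O(4\Theta)$ be as in \ref{T1}. Then:
\begin{enumerate}
\item some nonzero $s\in H^0(A,M)$ has $h(s)\le\deg\omega/(2[K:K_0])$;
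\item summing over the places of bad reduction, $\sum_w|\Phi(A/K_w)|^{1/g}\le4^{g+1}\deg\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
A symplectic basis of $A[8]$ exhibits $A$ as a pullback of the family in \ref{T1}. We obtain sections $X_u\in H^0(A,M)$, and holomorphic sections $\vartheta_u$ of $\omega$ away from the bad places.

By Raynaud's criterion $A$ is semistable. We recall the standard description of a semistable degeneration; see \cite[Chapters III and IV]{FC90}. Let $q$ be a local parameter at $w\in B$. In a suitable symplectic basis of homology, the local monodromy and the period matrix are
\[
\begin{pmatrix}1&Q\\0&1\end{pmatrix}\qquad\text{and}\qquad\tau=\frac{\log q}{2\pi i}\,Q+\tau_0(q).
\]
Here $Q$ is integral, symmetric and positive semidefinite, it vanishes exactly when $w$ is a good place, and $\tau_0$ is holomorphic at $0$. Moreover $dz_1\wedge\dots\wedge dz_g$ generates $\omega$ at $w$.

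By \ref{T2} we may compute the $\vartheta_u$ in this basis, at the cost of relabeling them. The term of $\theta_{(a,b)}(0,\tau)$ indexed by $y$ is $q^{Q[y]/2}$ times a holomorphic function of $q$. As a series of holomorphic functions of $q^{1/8}$, the sum converges uniformly on a small circle, hence on the disc that it bounds. Thus
\begin{equation}\label{eq:order}
\ord_w\vartheta_{(a,b)}\ge\min_{y\in\Z^g+a}Q[y]\ge0.
\end{equation}
In particular $\vartheta_u\in H^0(B,\omega)$ for all $u$.

(i) The rigidification of $M$ makes $X_u(0)$ an element of $K$. Under $[2]^*M\simeq M^4$, relation \ref{T3} with $2z$ in place of $z$ becomes
\[
X_u^4=2^{-g}\sum_{u'}\pm X_{u'}(0)^3\,[2]^*X_{u'}.
\]
So $\sigma_w=\max_u\|X_u\|_{\sup,w}$ satisfies $\sigma_w^4\le\sigma_w\max_u|X_u(0)|_w^3$, that is, $\sigma_w\le\max_u|X_u(0)|_w$. Hence $h(X_0)$ is at most the height, relative to $K_0$, of the projective point $[X_u(0)]_u$. Twice that height is the height of $[X_u(0)^2]_u=[\vartheta_u]_u$. The latter is at most $\deg\omega/[K:K_0]$, since the $\vartheta_u$ are global sections of $\omega$.

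(ii) Let $\mu_w$ be the largest order of vanishing at $w$ among the $\vartheta_u$ that are not identically zero. Then $\sum_w\mu_w\le4^g\deg\omega$. Let $w$ be a bad place, and let $e_1,\dots,e_g$ be the standard basis of $\Z^g$. Applying \ref{T4} and \eqref{eq:order} with $a=e_i/2$, we find $y_i\in e_i+2\Z^g$ with $Q[y_i]\le4\mu_w$. The $y_i$ span $\Q^g$, because their determinant is odd.

The form $Q$ induces a positive definite form on $\Z^g/\ker Q$, of some rank $1\le g'\le g$ and discriminant $D\ge1$. Hadamard's inequality, applied to $g'$ of the $y_i$ with independent images, gives $D\le(4\mu_w)^{g'}$. Hence $D^{1/g}\le4\mu_w$. Finally, $A(K_w)_{\mathrm{tors}}$ is the group of fixed points of the monodromy on $(\Q/\Z)^{2g}$, which is
\[
(\Q/\Z)^g\oplus\ker\bigl(Q:(\Q/\Z)^g\to(\Q/\Z)^g\bigr).
\]
Its largest divisible subgroup has index $D$. So $|\Phi(A/K_w)|=D$ by \S\ref{sec:neron}, and summing over $w$ gives (ii).
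\end{proof}

\subsection{Arbitrary Polarizations}
An isogeny transfers these bounds to any polarized abelian variety over $K_0$.

\begin{corollary}\label{cor:theta}
Let $A/K_0$ be an abelian variety of dimension $g$, let $L$ be a symmetric ample line bundle with $h^0(A,L)=d$, and let $S=S(A)$. Then:
\begin{enumerate}
\item some nonzero $s\in H^0(A_{\ovl{K_0}},L^4)$ has $h(s)\le g|S|/4$;
\item there is an integer $m\ge2$, depending only on $g$ and $d$, such that $mA(K_{0,v})\subseteq A(K_{0,v})^0$ for at least half of the places $v\in S$.
\end{enumerate}
\end{corollary}

\begin{proof}
The field $K=K_0(A[8d])$ has degree at most $E=(8d)^{4g^2}$ over $K_0$. A maximal isotropic subgroup of $\ker\lambda_L$ has order $d$, so it is defined over $K$. Let $p:A_K\to A'$ be the quotient by it. Then $A'$ has a principal polarization that pulls back to $\lambda_L$ \cite[\S23]{Mum70}, and $A'[8]\subseteq p(A[8d])\subseteq A'(K)$. So Proposition \ref{prop:theta} applies to $A'$. By \eqref{eq:arakelov} and invariance under isogeny,
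\[
\deg\omega\le\tfrac12\,g\,[K:K_0]\,|S|.
\]
The bundles $p^*\mathcal O(\Theta)$ and $L$ are symmetric and algebraically equivalent, so they differ by a bundle of order at most $2$. Hence $p^*M\simeq L^4$, and (i) follows by pulling back along $p$.

Put $C=4^{g+1}gE$. By Proposition \ref{prop:theta}(ii), at most $|S|/2$ places $w$ of $K$ have $|\Phi(A'/K_w)|>C^g$. Let $v\in S$ lie below none of them, and choose $w\mid v$. For $x\in A(K_{0,v})$, the point $|\Phi(A'/K_w)|\,p(x)$ lies in the divisible group $A'(K_w)^0$. Apply the isogeny $p':A'\to A_K$ with $p'p=[d]$, and then the trace $A(K_w)\to A(K_{0,v})$. Homomorphic images of divisible groups are divisible, so \eqref{eq:divisible} gives
\[
[K_w:K_{0,v}]\,d\,|\Phi(A'/K_w)|\,x\in A(K_{0,v})^0.
\]
Thus $m=(EdC^g)!$ has the required property.
\end{proof}

\section{Uniform Bounds over the Projective Line}\label{sec:line}
We now combine the last two sections by means of the product formula.

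\begin{proposition}\label{prop:divisor}
Let $A$, $L$, $S$ and $m$ be as in Corollary \ref{cor:theta}. There are $n\ge1$ and $\eps>0$, depending only on $g$ and $d$, such that some nonzero section of $L^n$ over $K_0$ vanishes on
\[
\Sigma=\{x\in mA(K_0)\mid\h_L(x)<\eps|S|\}.
\]
\end{proposition}

\begin{proof}
Let $S_0\subseteq S$ be the set of places in Corollary \ref{cor:theta}(ii), so that $|S_0|\ge|S|/2$, and put $\ell=m+1$. We claim that $A[\ell]\not\subseteq A(K_{0,v})$ for $v\in S_0$. Otherwise $A[\ell]=mA[\ell]$ lies in $A(K_{0,v})^0$, and so injects into the special fiber $\mathcal N_0$ at $v$. A connected commutative complex algebraic group of dimension $g$ with $\ell^{2g}$ points killed by $\ell$ is an abelian variety. Then $A$ has good reduction at $v$ \cite[\S7.4, Theorem 5]{BLR90}, which is false. Hence Proposition \ref{prop:local} applies at every $v\in S_0$, with $\delta=(2\ell^2)^{-g-1}$.

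Put $\eps=\delta/4$, and fix a multiple $b$ of $\ell$ such that $n=4b^2\ge g/\delta$. Let $s$ be the section from Corollary \ref{cor:theta}(i). Then $[b]^*s$ is a nonzero section of $L^n$ with the same height. By irreducibility, its images under the elements of finite order of $\mathcal G(L^n)$ span $H^0(A_{\ovl{K_0}},L^n)$. By \eqref{eq:isometry} they all have the same height. We thus obtain a basis $s_1,\dots,s_r$, defined over a finite extension $K$ of $K_0$, with $h(s_i)\le g|S|/4$ for all $i$.

Suppose that no nonzero element of $H^0(A,L^n)$ vanishes on $\Sigma$. Then evaluations at points of $\Sigma$ span the dual space, so there are $x_1,\dots,x_r\in\Sigma$ with $\det(s_i(x_j))\ne0$. At places of $K$ above $S_0$ we bound this determinant by Proposition \ref{prop:local}. At every other place $w$ the ultrametric inequality bounds it by $\prod_i\|s_i\|_{\sup,w}$. By \eqref{eq:height},
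\begin{align*}
n\sum_{j=1}^r\h_L(x_j)&=-\sum_w\nu_w\log\|\det(s_i(x_j))\|_w\\
&\ge\delta nr|S_0|-\sum_{i=1}^rh(s_i)\ge r|S|\Bigl(\frac{\delta n}2-\frac g4\Bigr)\ge nr\eps|S|.
\end{align*}
This contradicts the definition of $\Sigma$.
\end{proof}

The following zero estimate turns the divisor into an abelian subvariety.

\begin{lemma}\label{lem:zero}
Let $D$ be an ample effective divisor on an abelian variety $A/K_0$ of dimension $g\ge1$, and let $\Delta=(D^g)$. Let $x\in A(K_0)$ satisfy $jx\in D$ for $0\le j\le g\Delta$. Then there is an abelian subvariety $A_1\subsetneq A$ over $K_0$ with $(D^{\dim A_1}\cdot A_1)\le\Delta$ that contains $m_1x$ for some $1\le m_1\le\Delta^2$.
\end{lemma}

\begin{proof}
We work with closed subsets $Z$ of $A_{\ovl{K_0}}$. Let $\deg Z$ be the sum of the positive integers $(D^{\dim W}\cdot W)$ over all irreducible components $W$ of $Z$. Intersecting with a translate of $D$ does not increase the degree. Indeed, a component is either kept whole, or removed, or cut into pieces whose degrees add up to at most its own. So every intersection of translates of $D$ has degree at most $\deg A=\Delta$.

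For $0\le i\le g$ put $Z_i=\bigcap_{j=0}^{i\Delta}(D-jx)$. These $g+1$ sets form a decreasing chain, contain $0$, and have dimension less than $g$. So $\dim Z_i=\dim Z_{i+1}$ for some $i$. Let $W$ be a component of $Z_{i+1}$ of that dimension. The sets $W+jx$ for $0\le j\le\Delta$ are components of $Z_i$, which has at most $\Delta$ components. Hence $W+bx=W$ for some $1\le b\le\Delta$.

The set $Z=\bigcap_{j\in\Z}(D-jbx)$ contains $W$, so it is nonempty. It is stable under Galois and under translation by $bx$. By noetherianity, $Z+y\subseteq Z$ forces $Z+y=Z$, so the stabilizer of $Z$ is $H=\bigcap_{z\in Z}(Z-z)$. This is a proper closed subgroup, it is defined over $K_0$, and it contains $bx$. It is also an intersection of translates of $D$, so $[H:H^0]\deg H^0\le\Delta$. Take $A_1=H^0$ and $m_1=b[H:H^0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
We use induction on $g$, starting from the trivial case $A=0$. Take $m,n,\eps$ from Proposition \ref{prop:divisor}, and let $\Delta=g!\,n^gd$ be the top self-intersection number of $L^n$. If
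\[
(mg\Delta)^2\,\h_L(x)\ge\eps|S(A)|,
\]
we take $Y=A$. Otherwise the points $jmx$ with $0\le j\le g\Delta$ belong to $\Sigma$, so they lie on a divisor in $|L^n|$. Lemma \ref{lem:zero} gives $A_1\subsetneq A$ with $h^0(A_1,L)\le\Delta$, and $m_1\le\Delta^2$ with $m_1mx\in A_1(K_0)$. We apply the induction hypothesis to this point, whose height is at most $(m\Delta^2)^2\,\h_L(x)$. For given $g$ and $d$ only finitely many pairs $(\dim A_1,h^0(A_1,L))$ occur, so the resulting constants depend only on $g$ and $d$.
\end{proof}

\section{Reducing to the Projective Line}\label{sec:reduction}
We use Zarhin's trick in the following form; see \cite[\S4]{Zar23}. Let $\lambda_0$ be a polarization of an abelian variety $A_0$ over $K_0$. Then there are a principally polarized abelian variety $(X,\lambda)$ and an isogeny $\pi:A_0^8\to X$, all over $K_0$, such that $\lambda$ pulls back to the product of eight copies of $\lambda_0$. The kernel of $\pi$ in $A_0^4\times A_0^4$ is the graph of an endomorphism of $(\ker\lambda_0)^4$. In particular, the restriction $\iota:A_0\to X$ of $\pi$ to the last factor is injective, and $\iota^*\lambda=\lambda_0$.

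\begin{proof}[Proof of Theorems \ref{thm:torsion} and \ref{thm:LS}]
Let $x\in A(K)$, and for Theorem \ref{thm:torsion} choose any symmetric ample $L$. Fix a morphism $f:B\to\PP^1$ of degree $\kappa=\gon(B)$. Our constants will depend only on $g$ and $\deg f$.

The data $B,f,A,L,x$ descend to a finitely generated subfield of $k$, which embeds in $\C$. Extending the field of constants does not change $\h_L(x)$, $h_{\Fal}(A)$, the order of $x$, or the density of $\Z x$. Nor does it change the dimension of the trace \cite[Theorem 6.6]{Con06}. So we may assume that $k=\C$. Then $f$ makes $K$ an extension of $K_0$ of degree $\kappa$.

Let $A_0=\Res_{K/K_0}A$, and let $x_0\in A_0(K_0)=A(K)$ correspond to $x$. Over $\ovl{K_0}$ we have $A_0=\prod_\sigma A^\sigma$ and $x_0=(x^\sigma)_\sigma$, where $\sigma$ runs over the $\kappa$ embeddings of $K$ over $K_0$. The external tensor product of the $L^\sigma$ descends to a symmetric ample bundle $L_0$ on $A_0$. Each $x^\sigma$ has height $\h_L(x)/\kappa$ relative to $K_0$, so $\h_{L_0}(x_0)=\h_L(x)$. Since the trace vanishes, every complex abelian variety $C$ satisfies
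\begin{equation}\label{eq:trace}
\Hom(C_{K_0},A_0)=\Hom(C_K,A)=0.
\end{equation}

Apply Zarhin's trick to $(A_0,\lambda_{L_0})$, and let $L_X$ be the pullback of the Poincar\'e bundle by $(1,\lambda)$. It is symmetric and ample and induces $2\lambda$. Thus
\[
\dim X=8\kappa g,\qquad h^0(X,L_X)=2^{8\kappa g},\qquad\h_{L_X}(\iota x_0)=2\h_L(x).
\]
Theorem \ref{thm:line} gives constants $N$ and $c$ depending only on $g$ and $\kappa$, an abelian subvariety $Y\subseteq X$, and an integer $1\le m\le N$, such that
\begin{equation}\label{eq:final}
m\,\iota x_0\in Y(K_0)\qquad\text{and}\qquad2\h_L(x)\ge c\,|S(Y)|.
\end{equation}

If $S(Y)$ is empty, then $Y=0$. Indeed, $Y$ then extends to an abelian scheme over $\PP^1$. As $\PP^1$ is simply connected and compact, the period map lifts to a Siegel upper half space and is constant, so $Y$ is a constant abelian variety. Since $X$ is isogenous to $A_0^8$, \eqref{eq:trace} forces $Y=0$.

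Suppose that $x$ is torsion. Then $S(Y)$ is empty by \eqref{eq:final}, so $m\,\iota x_0=0$. Since $\iota$ is injective, $mx=0$. This proves Theorem \ref{thm:torsion}.

Suppose instead that $\Z x$ is Zariski dense. Choose an isogeny $\pi':X\to A_0^8$ such that $\pi'\pi$ is multiplication by a positive integer. Compose it, over $K$, with the last projection and the canonical map $(A_0)_K\to A$. The image of $Y_K$ under this composite contains a positive multiple of $x$, so it is all of $A$. Hence $Y\ne0$, and so $|S(Y)|\ge1$. Moreover $A$ is an isogeny factor of $Y_K$, so \eqref{eq:arakelov} gives
\[
h_{\Fal}(A)\le h_{\Fal}(Y_K)=\kappa\,h_{\Fal}(Y)\le4\kappa^2g\,|S(Y)|.
\]
Combining these two bounds with \eqref{eq:final}, we obtain
\[
\h_L(x)\ge\frac c{8\kappa^2g}\max\{h_{\Fal}(A),1\},
\]
which proves Theorem \ref{thm:LS}.
\end{proof}

\end{document}
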